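# Exact Capacity of Cooperative Wireless Networks under Worst-Case Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian noise is the worst-case additive noise in wireless networks, but the value of this worst case is generally unknown once nodes overhear and help each other. We determine it for networks with two cooperating sources, a chain of any number of relays, and independent noises. When the channel gains have product form and the best possible SNR drops by an explicit factor at each hop, the capacity region is given by a scalar recursion, at every power level. In these networks, independent Gaussian noises are worst-case even among noises that are dependent across nodes. With no relays, the model is the Gaussian multiple access channel with user cooperation, with arbitrary gains. We find its capacity region on an explicit open set of gains. We also find its sum capacity in closed form, above a finite SNR, whenever each user hears the other better than the destination does. The converses rest on one inequality, valid in the presence of cycles: a weak receiver can learn more than a strong one only in proportion to the noise that is forwarded to it.

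## I. Introduction

Two facts justify the Gaussian model of a point-to-point link. Among noises of variance $\sigma^2$, the Gaussian one gives the smallest capacity, and this smallest capacity equals $\frac12\log(1+P/\sigma^2)$. Shomorony and Avestimehr [1] extended the first fact to all wireless networks with independent noises. Their proof converts one code into another, so it does not need the capacity and does not reveal it. For cooperative networks, the counterpart of the second fact is mostly available only up to a constant gap [2].

The difficulty comes from the independence of the noises. Suppose a helper hears a transmitter in noise of variance $\nu$, and the destination hears it in noise of variance $N>\nu$. If the helper decodes, then fresh information sent with power $p$ is limited to rate $\frac12\log(1+p/\nu)$. The cut-set bound lets the two receivers pool their observations, and gives
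$$\tfrac12\log\left(1+\frac p\nu+\frac pN\right).$$
The term $p/N$ disappears if the destination's noise is assumed to contain the helper's noise. Under this assumption of physical degradedness, decode-and-forward is optimal for one relay [3] and for a chain of relays [4]. Its rate is achievable without the assumption [5], [6], but the converse is lost.

The same obstacle appears in the multiple access channel with user cooperation, where two users overhear each other. Willems' scheme [7] was applied to the Gaussian case by Sendonaris, Erkip and Aazhang [8]. Tandon and Ulukus [9] improved the cut-set bound using dependence balance [10], but a gap remained. A separate line of work, beginning with Zhang [11], shows that a relay pays for forwarding its noise. Wu and Özgür [12], Liu and Özgür [13], and El Gamal, Gohari and Nair [14] obtained bounds below the cut-set bound for Gaussian relay channels in this way; see [15] for a recent extension to the primitive diamond channel. To our knowledge, no exact capacity result has been published for the Gaussian cooperative multiple access channel, or for chains of several relays, with independent noises and all forward gains nonzero.

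In this work we give such results, for one model that contains both problems. It has two sources that overhear each other, followed by $L\ge0$ relays and a destination. We determine its capacity region under an explicit condition whose constant does not depend on $L$ or on the power level. For $L=0$ we obtain more. For example, suppose both users have SNR $\gamma$ to the destination and SNR $\gamma/\alpha$ to each other. Then the sum capacity is
$$\log\left(\sqrt{(1+\alpha)^2+4\gamma}-\alpha\right).$$
This holds at every SNR if $\alpha\le1/4$, and above a finite SNR for every $\alpha<1$.

The converse has three steps. First, we show that the information a weak receiver gains over a strong one is at most a constant times the forwarded noise that it receives. Second, we apply this inequality along the network, which removes every pooling term at the price of one penalty per hop. Third, we observe that forwarded noise also wastes the hop on which it arrives. Both effects are linear, so they can be compared, and under our conditions the waste is larger.

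The first step uses Talagrand's inequality, which was applied to network converses in [16], [17]. Its closest relative is an intermediate inequality of Liu and Özgür [13, proof of Lemma 2], which is also linear. There, the signal observed by the relay is independent of the relay's noise. Here it may depend on that noise arbitrarily, and this is what allows cycles and several hops. Paying for a small displacement with added Gaussian noise is a familiar device in the study of the heat semigroup [18].

Section II describes the model and Section III states the results. Section IV proves the main theorem. Section V sharpens it for the cooperative multiple access channel, and Section VI concludes.

## II. Problem Setup and Definitions

Logarithms are natural. We write $\mathsf C(x)=\frac12\log(1+x)$, and $g(r)=e^{2r}-1$ for its inverse. Boldface letters denote blocks of $n$ symbols.

**Definition 1.** A *cooperative network with $L$ relays* has sources $s_1,s_2$, relays $v_1,\dots,v_L$ and a destination $v_{L+1}$. At time $t$, source $s_i$ transmits $U_i[t]$ and relay $v_k$ transmits $X_k[t]$. The received signals are
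$$F_i[t]=U_i[t]+Z_i'[t],\qquad i=1,2,$$
$$Y_k[t]=U_1[t]+U_2[t]+\sum_{j=1}^{k-1}X_j[t]+Z_k[t],\qquad k=1,\dots,L+1.$$
Source $s_2$ receives $F_1$, source $s_1$ receives $F_2$, and node $v_k$ receives $Y_k$. The vector of all noises is i.i.d. over time, has zero mean, and is independent of the messages. The variances of $Z_i'$ and $Z_k$ are $\nu_i>0$ and $N_k>0$. The power constraints are $A_i>0$ at $s_i$ and $P_k>0$ at $v_k$. If the noises are independent and Gaussian, we have an *AWGN network*.

The channel gains have been absorbed into the powers and the noise variances, as the next two examples explain.

**Example 1.** Take a two-user multiple access channel with user cooperation, unit noise variances and power $P$. Let user $i$ have gain $h_i\ne0$ to the destination and gain $h_i'\neq0$ to its partner. Rescaling gives Definition 1 with $L=0$, $N_1=1$, $A_i=h_i^2P$ and $\nu_i=(h_i/h_i')^2$. Thus the case $L=0$ covers all nonzero gains.

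**Example 2.** For $L\geq1$, Definition 1 covers the networks in which the gain from each earlier node $u$ to $v_k$ is a product of a factor depending on $u$ and a factor depending on $k$. This is the gain structure of [4]. It describes, for instance, the forward links of nodes on a line with exponential attenuation.

**Definition 2.** A *coding scheme* with block length $n$ and rates $(R_1,R_2)$ has independent messages $M_i$, uniform on $\{1,\dots,\lceil e^{nR_i}\rceil\}$. Each transmitted symbol is a function of the node's previously received symbols and, at a source, of its message. The average power of each node over the block satisfies its constraint for all messages and received sequences. The destination estimates $M=(M_1,M_2)$ from $\mathbf Y_{L+1}$. The *capacity region* is the closure of the set of rate pairs for which the error probability can be made to tend to zero. For the AWGN network we denote it by $C_{\rm AWGN}$.

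**Definition 3.** For a nonnegative rate pair $r=(r_1,r_2)$, let
$$p_i=\nu_i\,g(r_i),\qquad u_k=N_k\,g(r_1+r_2),$$
$$Q_0=A_1+A_2+2\sqrt{(A_1-p_1)(A_2-p_2)},\tag{1}$$
$$Q_k=Q_{k-1}+P_k+2\sqrt{P_k\,(Q_{k-1}-u_k)},\qquad k=1,\dots,L.\tag{2}$$
The region $\mathcal R$ consists of the pairs for which $p_i\le A_i$ for $i=1,2$, and $u_k\le Q_{k-1}$ for $k=1,\dots,L+1$. These conditions are checked in order, so that each square root is real.

Informally, $Q_{k-1}$ is the signal power arriving at $v_k$. A part $u_k$ of it must be new to $v_k$, and the relay can add its own signal coherently only to the rest.

## III. Main Result

Let
$$B_k=\sqrt{A_1}+\sqrt{A_2}+\sum_{j=1}^k\sqrt{P_j},\qquad \beta_k=\frac{B_{k-1}^2}{N_k}\quad(1\le k\le L+1),\qquad \beta_0=\min_i\frac{A_i}{\nu_i}.$$
Thus $\beta_k$ is the SNR that $v_k$ would have if all earlier nodes cooperated perfectly, and $\beta_0$ is the SNR of the weaker link between the sources. Set $P_0=\min(A_1,A_2)$ and
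$$\rho_k=\max\left\{1,\sqrt{P_k/P_{k+1}}\right\}\quad(0\le k<L),\qquad \rho_L=1.$$
When the powers $P_k$ are nondecreasing, as for equal transmitters on the line of Example 2, every $\rho_k$ equals $1$.

**Theorem 1 (Capacity Region and Worst-Case Noise).** *Suppose that*
$$\beta_k\ge4\rho_k\,\beta_{k+1},\qquad k=0,\dots,L.\tag{3}$$
*Then $C_{\rm AWGN}=\mathcal R$. Moreover, $C_{\rm AWGN}$ is contained in the capacity region for every other noise distribution with the same variances, including those in which the noises at different nodes are dependent.*

Condition (3) is unchanged when all powers are multiplied by the same constant. We obtain Theorem 1 from two auxiliary results. The first combines the schemes of [7] and [5] with distance decoding in the manner of [19].

**Theorem 2.** *If $\max(\nu_1,\nu_2)\le N_1\le\dots\le N_{L+1}$, then $\mathcal R$ is contained in the capacity region for every noise distribution allowed by Definition 1.*

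The second is the main tool for the converse. For $0<\alpha<1$, let
$$K(\alpha)=\frac{4\alpha}{(1-\alpha)^2}.$$

**Theorem 3 (Cost of Forwarded Noise).** *Let $M$ take finitely many values, and let $\mathbf S\in\mathbb R^n$ have a finite second moment. Let $\mathbf Z\sim\mathcal N(0,\sigma^2I)$ be independent of $M$. Let $\mathbf Z^*\sim\mathcal N(0,\sigma_*^2I)$ be independent of $(M,\mathbf S,\mathbf Z)$, where $0<\sigma^2<\sigma_*^2$. Then*
$$I(M;\mathbf S+\mathbf Z^*)\le I(M;\mathbf S+\mathbf Z)+K(\sigma^2/\sigma_*^2)\,I(\mathbf S;\mathbf S+\mathbf Z^*\mid M).\tag{4}$$

The signal $\mathbf S$ may depend on $\mathbf Z$ in any way. If $\mathbf S$ is a function of $M$, the last term vanishes and (4) is the usual comparison of two Gaussian channels.

Without relays, the same argument gives much more than condition (3).

**Theorem 4 (Multiple Access Channel with User Cooperation).** *Consider the AWGN network with $L=0$. Let $\gamma_i=A_i/N_1$ and $\alpha_i=\nu_i/N_1$, and assume $\alpha_1,\alpha_2<1$.*

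*(a) Define*
$$x=\sqrt{1+\alpha_1\alpha_2+\gamma_1+\gamma_2+2\sqrt{(\gamma_1+\alpha_1)(\gamma_2+\alpha_2)}}-\sqrt{\alpha_1\alpha_2},\qquad \eta=\sqrt{\frac{1+\gamma_1/\alpha_1}{1+\gamma_2/\alpha_2}}.$$
*The sum capacity equals $\log x$ whenever*
$$x\ge\max\left\{\eta,\ 1/\eta,\ \sqrt{\alpha_1\alpha_2}\,\big(K(\alpha_1)+K(\alpha_2)\big)\right\}.\tag{5}$$
*For fixed gains, (5) holds at all sufficiently large powers. If $\gamma_1=\gamma_2$ and $\alpha_1=\alpha_2\le1/4$, it holds at all powers.*

*(b) Suppose that $\alpha_i\beta_1<\gamma_i$ for $i=1,2$, and that*
$$\alpha_1K(\alpha_1)\,\tau+\alpha_2K(\alpha_2)/\tau\le1\tag{6}$$
*for both $\tau=\sqrt{(\gamma_2-\alpha_2\beta_1)/\gamma_1}$ and $\tau=\sqrt{\gamma_2/(\gamma_1-\alpha_1\beta_1)}$. Then $C_{\rm AWGN}=\mathcal R$. If $\gamma_1=\gamma_2$ and $\alpha_1=\alpha_2\le1/5$, these conditions hold at all powers.*

By Theorem 2, the sum rate in (a) and the region in (b) are also the worst case over all joint noise distributions with the given variances.

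*Remark:* Some condition on the gains is needed. For $L=0$ and $R_2=0$, compress-and-forward [3] achieves
$$\mathsf C\left(\gamma_1+\frac{\gamma_1\gamma_2/\alpha_1}{1+\gamma_1+\gamma_2+\gamma_1/\alpha_1}\right).$$
When $\alpha_1$ is close to $1$, this exceeds $\mathsf C(\gamma_1/\alpha_1)$, which bounds $R_1$ in $\mathcal R$.

## IV. Proof of Main Result

We prove Theorem 3 in Section IV-A. Sections IV-B and IV-C derive constraints on the rates and on the powers of an arbitrary code. Section IV-D combines them into the converse, and Section IV-E proves Theorem 2.

### A. Simulating the weak receiver

We use two published results.

- *Talagrand's inequality* [20]. For every probability measure $\pi$ on $\mathbb R^n$, there is a coupling of $\mathbf Z\sim\pi$ and $\tilde{\mathbf Z}\sim\mathcal N(0,\sigma^2I)$ with
$$E\|\mathbf Z-\tilde{\mathbf Z}\|^2\le2\sigma^2D\big(\pi\,\|\,\mathcal N(0,\sigma^2I)\big).$$
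If $\pi$ depends measurably on a parameter, the coupling can be chosen measurably [21, Corollary 5.22].
- *Concavity in the SNR* [22]. If $\mathbf S$ has a finite second moment and $\mathbf G$ is an independent standard Gaussian vector, then $s\mapsto I(\mathbf S;\sqrt s\,\mathbf S+\mathbf G)$ is concave on $[0,\infty)$ and vanishes at $0$.

The strong receiver cannot simulate the weak one just by adding noise, because its own noise is correlated with $\mathbf S$. We will repair this with a hint that carries little information.

*Proof of Theorem 3.* Let $c=(\sigma_*^2-\sigma^2)/2$. Let $\mathbf G_1\sim\mathcal N(0,cI)$ be independent of all the given variables, and put $\mathbf J=\mathbf S+\mathbf G_1$. We have
$$I(\mathbf Z;M,\mathbf J)=I(\mathbf Z;\mathbf J\mid M)\le I(\mathbf S;\mathbf J\mid M)\le\frac{\sigma_*^2}{c}\,I(\mathbf S;\mathbf S+\mathbf Z^*\mid M).\tag{7}$$
The three steps use the independence of $\mathbf Z$ and $M$, data processing, and concavity in the SNR for each value of $M$.

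Apply Talagrand's inequality to the conditional law of $\mathbf Z$ given $(M,\mathbf J)$. On an enlarged probability space, this gives a vector $\tilde{\mathbf Z}$ whose conditional law given $(M,\mathbf J)$ is always $\mathcal N(0,\sigma^2I)$. Hence $\tilde{\mathbf Z}$ is independent of $(M,\mathbf J)$, and
$$E\|\tilde{\mathbf Z}-\mathbf Z\|^2\le2\sigma^2\,I(\mathbf Z;M,\mathbf J).\tag{8}$$
Let $\mathbf G_2\sim\mathcal N(0,cI)$ be independent of everything so far, and define the hint
$$\mathbf H=\tilde{\mathbf Z}-\mathbf Z+\mathbf G_2.$$
Then $(\mathbf J+\mathbf Z)+\mathbf H=\mathbf J+\tilde{\mathbf Z}+\mathbf G_2$. The vector $\tilde{\mathbf Z}+\mathbf G_2$ is independent of $(M,\mathbf J)$ and has law $\mathcal N(0,(\sigma_*^2-c)I)$. Therefore $(M,\mathbf J+\mathbf Z+\mathbf H)$ has the same law as $(M,\mathbf S+\mathbf Z^*)$, and
$$I(M;\mathbf S+\mathbf Z^*)\le I(M;\mathbf J+\mathbf Z)+I(M;\mathbf H\mid\mathbf J+\mathbf Z).$$
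The first term is at most $I(M;\mathbf S+\mathbf Z)$, since $\mathbf J+\mathbf Z$ is $\mathbf S+\mathbf Z$ plus independent noise. Since $\mathbf G_2$ is independent of the other variables, the second term satisfies
$$I(M;\mathbf H\mid\mathbf J+\mathbf Z)\le I(M,\mathbf J+\mathbf Z;\mathbf H)\le I(\tilde{\mathbf Z}-\mathbf Z;\mathbf H)\le\frac{E\|\tilde{\mathbf Z}-\mathbf Z\|^2}{2c}.$$
The last step is the capacity bound for a Gaussian channel, followed by $\log(1+y)\le y$. Now (7) and (8) give (4), because $\sigma^2\sigma_*^2/c^2=K(\sigma^2/\sigma_*^2)$. ∎

### B. Rate constraints without pooling

In Sections IV-B to IV-D, the network is AWGN and
$$\max(\nu_1,\nu_2)<N_1<\dots<N_{L+1}.\tag{9}$$
Write $K_i'=K(\nu_i/N_1)$ for $i=1,2$, and $K_j=K(N_{j-1}/N_j)$ for $2\le j\le L+1$.

Fix a sequence of codes with rates $(R_1,R_2)$ and vanishing error probability. For the code of length $n$, let
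$$\mathbf S_k=\mathbf U_1+\mathbf U_2+\sum_{j=1}^k\mathbf X_j,\qquad a_k=\frac1nI(\mathbf S_{k-1};\mathbf Y_k\mid M).$$
Then $\mathbf Y_k=\mathbf S_{k-1}+\mathbf Z_k$. The number $a_k\ge0$ measures the forwarded noise that reaches $v_k$. Since no relay is heard by an earlier node, $\mathbf Z_k$ is independent jointly of $M$, $\mathbf S_{k-1}$ and the noises at all earlier nodes.

Let $T_t$ be the collection of all $F_1[t']$ and $F_2[t']$ with $t'<t$. Define the predictions
$$\hat U_i[t]=E\big[U_i[t]\mid T_t\big],\qquad \hat S_{k-1}[t]=E\big[S_{k-1}[t]\mid Y_k[1],\dots,Y_k[t-1]\big],$$
and the powers
$$\tilde p_i=\tfrac1nE\|\mathbf U_i-\hat{\mathbf U}_i\|^2,\qquad \tilde u_k=\tfrac1nE\|\mathbf S_{k-1}-\hat{\mathbf S}_{k-1}\|^2,\qquad \tilde Q_k=\tfrac1nE\|\mathbf S_k\|^2.$$

**Lemma 1.** *There is a sequence $\epsilon_n\to0$ such that, for $k=1,\dots,L+1$ and $i=1,2$,*
$$R_1+R_2-\epsilon_n\le\mathsf C(\tilde u_k/N_k)-a_k+\sum_{j=k+1}^{L+1}K_ja_j,\tag{10}$$
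$$R_i-\epsilon_n\le\mathsf C(\tilde p_i/\nu_i)+K_i'a_1+\sum_{j=2}^{L+1}K_ja_j.\tag{11}$$

*Proof.* Let $2\le j\le L+1$. Relay $v_{j-1}$ knows its own signal, so it can compute
$$\mathbf Y_{j-1}+\mathbf X_{j-1}=\mathbf S_{j-1}+\mathbf Z_{j-1}.$$
Apply Theorem 3 with $\mathbf S=\mathbf S_{j-1}$, $\mathbf Z=\mathbf Z_{j-1}$ and $\mathbf Z^*=\mathbf Z_j$. This gives
$$I(M;\mathbf Y_j)\le I(M;\mathbf Y_{j-1})+nK_ja_j.\tag{12}$$
Applying it instead for each fixed value of $M_2$, and averaging, gives
$$I(M_1;\mathbf Y_j\mid M_2)\le I(M_1;\mathbf Y_{j-1}\mid M_2)+nK_ja_j.\tag{13}$$

Since $M-\mathbf S_{k-1}-\mathbf Y_k$ is a Markov chain,
$$I(M;\mathbf Y_k)+na_k=I(\mathbf S_{k-1};\mathbf Y_k)=h(\mathbf Y_k)-h(\mathbf Z_k)\le n\,\mathsf C(\tilde u_k/N_k).\tag{14}$$
For the inequality, expand $h(\mathbf Y_k)$ by the chain rule. Bound each term by the entropy of a Gaussian with the variance of $Y_k[t]-\hat S_{k-1}[t]$, and use Jensen's inequality. Fano's inequality at the destination, (12) for $j>k$, and (14) now give (10).

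For (11), take $i=1$; the other case is symmetric. Source $s_2$ can compute $\mathbf F_1+\mathbf U_2=\mathbf S_0+\mathbf Z_1'$ from $(M_2,\mathbf F_1)$. Theorem 3, applied for each value of $M_2$ with $\mathbf Z=\mathbf Z_1'$ and $\mathbf Z^*=\mathbf Z_1$, gives
$$I(M_1;\mathbf Y_1\mid M_2)\le I(M_1;\mathbf F_1\mid M_2)+nK_1'a_1.\tag{15}$$
Here both $\mathbf U_1$ and $\mathbf U_2$ may depend on $\mathbf Z_1'$ through the cycle, which Theorem 3 permits.

The symbol $F_2[t]$ is a function of $(M_2,T_t)$ plus fresh noise. Therefore
$$\begin{aligned}I(M_1;\mathbf F_1\mid M_2)&\le\sum_tI\big(M_1;F_1[t],F_2[t]\mid M_2,T_t\big)=\sum_tI\big(M_1;F_1[t]\mid M_2,T_t\big)\\&\le\sum_t\Big(h(F_1[t]\mid T_t)-h(Z_1'[t])\Big)\le n\,\mathsf C(\tilde p_1/\nu_1).\end{aligned}$$
Combining this with Fano's inequality, (13) and (15) proves (11). ∎

### C. Power constraints

The next lemma says that power which a node cannot predict is unavailable for coherent combining. Its first inequality is the dependence balance argument of [10], [9].

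**Lemma 2.** *For all $\tau_0,\dots,\tau_L>0$,*
$$\tilde Q_0\le A_1+A_2+\tau_0(A_1-\tilde p_1)+(A_2-\tilde p_2)/\tau_0,\tag{16}$$
$$\tilde Q_k\le\tilde Q_{k-1}+P_k+\tau_k(\tilde Q_{k-1}-\tilde u_k)+P_k/\tau_k,\qquad k=1,\dots,L.\tag{17}$$
*Moreover, $\tilde u_{L+1}\le\tilde Q_L\le B_L^2$.*

*Proof.* The joint density of $(M_1,M_2,T_t)$ is a constant times two products. The first consists of the Gaussian densities of $F_1[t']-U_1[t']$ for $t'<t$, and depends only on $(M_1,T_t)$. The second consists of those of $F_2[t']-U_2[t']$, and depends only on $(M_2,T_t)$. So $U_1[t]$ and $U_2[t]$ are conditionally independent given $T_t$, and
$$2E\langle\mathbf U_1,\mathbf U_2\rangle=2E\langle\hat{\mathbf U}_1,\hat{\mathbf U}_2\rangle\le\tau_0E\|\hat{\mathbf U}_1\|^2+E\|\hat{\mathbf U}_2\|^2/\tau_0.$$
By orthogonality, $E\|\hat{\mathbf U}_i\|^2\le n(A_i-\tilde p_i)$. This proves (16).

Similarly, $X_k[t]$ is a function of the past of $Y_k$, so
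$$2E\langle\mathbf S_{k-1},\mathbf X_k\rangle=2E\langle\hat{\mathbf S}_{k-1},\mathbf X_k\rangle\le n\tau_k(\tilde Q_{k-1}-\tilde u_k)+nP_k/\tau_k.$$
This proves (17). The last two inequalities follow from orthogonality and the triangle inequality. ∎

Taking $k=L+1$ in (10), we see in particular that every pair in $C_{\rm AWGN}$ satisfies
$$g(R_1+R_2)\le\beta_{L+1}.\tag{18}$$

### D. Forwarding noise does not pay

Call a nonnegative pair $r=(r_1,r_2)$ *regular* if the quantities of Definition 3 satisfy $p_i<A_i$ for $i=1,2$, and $u_k<Q_{k-1}$ for $1\le k\le L$. Nothing is required at $k=L+1$. For a regular pair, set
$$\tau_0=\sqrt{\frac{A_2-p_2}{A_1-p_1}},\qquad \tau_k=\sqrt{\frac{P_k}{Q_{k-1}-u_k}},\qquad \Pi_k=\prod_{j=k+1}^L(1+\tau_j),$$
and define the weights
$$\mu_1=\Pi_0\,\tau_0\,\nu_1e^{-2r_2},\qquad \mu_2=\Pi_0\,\tau_0^{-1}\nu_2e^{-2r_1},$$
$$\lambda_k=N_k\tau_k\Pi_k\quad(1\le k\le L),\qquad \lambda_{L+1}=N_{L+1}.$$
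Call a regular pair *admissible* if
$$\lambda_1\ge K_1'\mu_1+K_2'\mu_2,\qquad \lambda_j\ge K_j\Big(\mu_1+\mu_2+\sum_{k<j}\lambda_k\Big)\quad(2\le j\le L+1).\tag{19}$$
The left sides of (19) measure what forwarded noise wastes. The right sides measure the most that it can save on earlier links.

**Lemma 3.** *Let $r$ be admissible, and let $\Lambda=\sum_{k=1}^{L+1}\lambda_k$. Every $(R_1,R_2)\in C_{\rm AWGN}$ satisfies*
$$\sum_{i=1}^2(\mu_i+\Lambda)(R_i-r_i)\le\tfrac12e^{-2(r_1+r_2)}\,(Q_L-u_{L+1}).\tag{20}$$

*Proof.* It suffices to consider achievable pairs. With the above values of $\tau_k$, relations (16) and (17) become the equalities (1) and (2) when the tildes are removed. Subtracting,
$$\tilde Q_0-Q_0\le-\tau_0(\tilde p_1-p_1)-\tau_0^{-1}(\tilde p_2-p_2),$$
$$\tilde Q_k-Q_k\le(1+\tau_k)(\tilde Q_{k-1}-Q_{k-1})-\tau_k(\tilde u_k-u_k).$$
Iterate these inequalities and use $\tilde u_{L+1}\le\tilde Q_L$. The result is
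$$\Pi_0\left[\tau_0(\tilde p_1-p_1)+\tau_0^{-1}(\tilde p_2-p_2)\right]+\sum_{k=1}^{L+1}\frac{\lambda_k}{N_k}(\tilde u_k-u_k)\le Q_L-u_{L+1}.\tag{21}$$

The function $g$ is increasing and convex on $\mathbb R$, so $g(y)\ge g(y_0)+2e^{2y_0}(y-y_0)$. Lemma 1 therefore gives
$$\tilde u_k-u_k\ge2N_ke^{2(r_1+r_2)}\Big(R_1+R_2-r_1-r_2-\epsilon_n+a_k-\sum_{j>k}K_ja_j\Big),$$
$$\tilde p_i-p_i\ge2\nu_ie^{2r_i}\Big(R_i-r_i-\epsilon_n-K_i'a_1-\sum_{j\ge2}K_ja_j\Big).$$
Substitute these bounds into (21) and divide by $2e^{2(r_1+r_2)}$. The left side becomes
$$\begin{aligned}&\sum_{i=1}^2(\mu_i+\Lambda)(R_i-r_i)-(\mu_1+\mu_2+\Lambda)\epsilon_n+a_1\big(\lambda_1-K_1'\mu_1-K_2'\mu_2\big)\\&\qquad+\sum_{j=2}^{L+1}a_j\Big(\lambda_j-K_j\Big(\mu_1+\mu_2+\sum_{k<j}\lambda_k\Big)\Big).\end{aligned}$$
By (19), the terms containing $a_1,\dots,a_{L+1}$ are nonnegative. We drop them and let $n\to\infty$. ∎

The following lemma is a calculation, which we give in the Appendix.

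**Lemma 4.** *Condition (3) implies (9). It also implies that every nonnegative pair $r$ with $g(r_1+r_2)\le\beta_{L+1}$ is admissible.*

*Proof of Theorem 1.* Let $(R_1,R_2)\in C_{\rm AWGN}$. By (18) and Lemma 4, this pair is itself admissible. Taking $r=(R_1,R_2)$ in Lemma 3 gives $u_{L+1}\le Q_L$. Together with regularity, this says that $(R_1,R_2)\in\mathcal R$. The reverse inclusion and the worst-case statement follow from Theorem 2, which we prove next. ∎

### E. Achievability for every noise distribution

Fix $r\in\mathcal R$ and let $u_0=p_1+p_2$. Since $g(r_1)+g(r_2)\le g(r_1+r_2)$, the ordering of the variances gives $u_0\le u_1\le\dots\le u_{L+1}$. Put $q_j=u_{j+1}-u_j$ for $0\le j<L$, and $q_L=Q_L-u_L$. From (1) and (2),
$$\sqrt{Q_0-u_0}=\sqrt{A_1-p_1}+\sqrt{A_2-p_2},\qquad \sqrt{Q_k-u_k}=\sqrt{Q_{k-1}-u_k}+\sqrt{P_k}.\tag{22}$$

*Encoding.* We send message pairs $m^b=(m_1^b,m_2^b)$, $b=1,\dots,\bar b$, over $\bar b+L+1$ blocks of length $n$. Messages with other indices are fixed and known. The message rates are $(1-\delta)r_i$, and a source with $r_i=0$ has no message.

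For each block, draw independent codebooks with i.i.d. $\mathcal N(0,1)$ entries. Block $b$ uses the codewords $\mathbf E_1(m_1^b)$, $\mathbf E_2(m_2^b)$ and $\mathbf V_j(m^{b-1-j})$ for $0\le j\le L$. Define signals of unit variance by $\mathbf W_L=\mathbf V_L$ and, for $k<L$,
$$\sqrt{Q_k-u_k}\,\mathbf W_k=\sqrt{q_k}\,\mathbf V_k+\sqrt{Q_k-u_{k+1}}\,\mathbf W_{k+1}.$$
If $Q_0=u_0$, take $\mathbf W_0=\mathbf V_0$. The nodes transmit
$$\mathbf U_i=\sqrt{p_i}\,\mathbf E_i+\sqrt{A_i-p_i}\,\mathbf W_0,\qquad \mathbf X_k=\sqrt{P_k}\,\mathbf W_k.$$
By (22) and induction, for $1\le k\le L$,
$$\mathbf Y_k=\sqrt{p_1}\,\mathbf E_1+\sqrt{p_2}\,\mathbf E_2+\sum_{j<k}\sqrt{q_j}\,\mathbf V_j+\sqrt{Q_{k-1}-u_k}\,\mathbf W_k+\mathbf Z_k.$$
The same formula holds for $k=L+1$ without the $\mathbf W_k$ term.

*Decoding.* At the end of block $b$, each source removes $\mathbf W_0$ and decodes its partner's message. Node $v_k$ decodes $m^b$ at the end of block $b+k$, which is in time for a relay to use it in $\mathbf V_k$.

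To do so, $v_k$ takes blocks $b,\dots,b+k$ and removes all codewords of earlier messages, including all of $\mathbf W_k$. In block $b$, what remains is $\sqrt{p_1}\,\mathbf E_1+\sqrt{p_2}\,\mathbf E_2$ in noise of variance $N_k$. In block $b+1+j$, for $0\le j<k$, what remains is $\sqrt{q_j}\,\mathbf V_j(m^b)$ in noise and interference of total variance $N_k+u_j$.

A candidate is accepted if, in each of these blocks, subtracting its codewords leaves energy at most $n(z+\delta')$, where $z$ is the variance just stated and $\delta'>0$ is small. The sources use the same rule with $z=\nu_i$.

*Error analysis.* It suffices to bound the probability of a first error, so we may analyze the signals generated with all earlier decisions correct. The true candidate is accepted with probability tending to one, by the law of large numbers.

For wrong candidates, let $\mathbf c\sim\mathcal N(0,qI)$, and let $\mathbf y$ be fixed with $\|\mathbf y\|^2\ge n(q+z-\delta')$. The identity
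$$E\,e^{-\|\mathbf y-\mathbf c\|^2/(2z)}=e^{-n\mathsf C(q/z)}\,e^{-\|\mathbf y\|^2/(2(q+z))}$$
and Markov's inequality give
$$\Pr\big[\|\mathbf y-\mathbf c\|^2\le n(z+\delta')\big]\le e^{-n(\mathsf C(q/z)-\delta'/z)}.$$
We take $\mathbf c$ to be the part of the candidate's signal that is independent of the transmitted codewords. We take $\mathbf y$ to be the observation with the rest of the candidate's signal removed. The lower bound on $\|\mathbf y\|^2$ holds with probability tending to one, again by the law of large numbers.

Up to terms of order $\delta'$, a candidate with both messages wrong is thus accepted at $v_k$ with exponent at least
$$\mathsf C(u_0/N_k)+\sum_{j<k}\mathsf C\Big(\frac{q_j}{N_k+u_j}\Big)\ge\mathsf C(u_k/N_k)=r_1+r_2.$$
If only $m_1^b$ is wrong, the first term becomes $\mathsf C(p_1/N_k)$. This lowers the exponent by at most $\mathsf C(p_2/N_k)\le\mathsf C(p_2/\nu_2)=r_2$, so the exponent is at least $r_1$. The case of $m_2^b$ is symmetric. At the sources the exponents are $\mathsf C(p_i/\nu_i)=r_i$.

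For small $\delta'$, each exponent strictly exceeds the growth rate of the corresponding number of wrong candidates. By continuity, this remains true if all transmitted signals are scaled by a constant slightly below $1$ and the thresholds are adjusted accordingly. A node whose block would still violate its power constraint stays silent, an event of vanishing probability.

A union bound over nodes and blocks shows that the average error probability tends to zero, so good deterministic codebooks exist. The analysis used only the variance of each node's own noise. Letting $\bar b\to\infty$ and $\delta\to0$ proves Theorem 2. ∎

*Remark:* When $R_2=0$, source $s_2$ acts as one more relay and the scheme does not use the link from $s_2$ to $s_1$. Deleting that link cannot increase the capacity. Theorem 1 therefore also gives the capacity of the single-source chain with $L+1$ relays and no such link, with $\beta_0$ replaced by $A_1/\nu_1$ in (3). To see this, apply the theorem with $\nu_2$ sufficiently small.

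## V. The Multiple Access Channel with User Cooperation

We now prove Theorem 4. For $L=0$ we have $\Pi_0=1$ and $\lambda_1=N_1$. A regular pair is therefore admissible exactly when
$$\alpha_1K(\alpha_1)\,\tau_0\,e^{-2r_2}+\alpha_2K(\alpha_2)\,\tau_0^{-1}e^{-2r_1}\le1.\tag{23}$$
The exponential factors explain the role of high SNR. When both rates are large, (23) holds even if $K(\alpha_1)$ and $K(\alpha_2)$ are large.

*Proof of (a).* Let $\alpha=\sqrt{\alpha_1\alpha_2}$ and $d_i=\gamma_i+\alpha_i$. The number $x$ is the positive root of
$$\varphi(y)=y^2+2\alpha y-1-\gamma_1-\gamma_2-2\sqrt{d_1d_2}.$$
We have
$$\varphi\big(\sqrt{d_1d_2}/\alpha\big)=(1+\gamma_1/\alpha_1)(1+\gamma_2/\alpha_2)-1-\gamma_1-\gamma_2>0.$$
Hence $w=\alpha x/\sqrt{d_1d_2}$ lies in $(0,1)$.

Define $r$ by $e^{2r_i}=wd_i/\alpha_i$. Then $e^{2r_1}=x\eta$ and $e^{2r_2}=x/\eta$. So $r_1+r_2=\log x$, and both rates are nonnegative by (5). Also $A_i-p_i=N_1(1-w)d_i>0$, so $r$ is regular and $\tau_0=\sqrt{d_2/d_1}$. Since $\varphi(x)=0$,
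$$Q_0/N_1=\gamma_1+\gamma_2+2\sqrt{d_1d_2}-2\alpha x=x^2-1=u_1/N_1.$$
Thus $r\in\mathcal R$, and Theorem 2 shows that the sum rate $\log x$ is achievable.

Substitution gives $\mu_1=\mu_2=N_1\alpha/x$. So (23) reads $\alpha\big(K(\alpha_1)+K(\alpha_2)\big)\le x$, which holds by (5). In Lemma 3 the two weights are now equal and the right side is zero. Every pair in $C_{\rm AWGN}$ therefore has $R_1+R_2\le\log x$.

If both powers are multiplied by a factor tending to infinity, then $x\to\infty$ while $\eta$ tends to a finite positive limit. So (5) eventually holds. In the symmetric case, $\eta=1$ and $x>1$, while $2\alpha K(\alpha)\le8/9$ for $\alpha\le1/4$. ∎

*Proof of (b).* Let $r\in C_{\rm AWGN}$. By (18), $0\le p_i/N_1\le\alpha_i\beta_1<\gamma_i$. So $r$ is regular, and $\tau_0$ lies between the two values of $\tau$ in the statement. The left side of (6) is convex in $\tau$, so (6) holds at $\tau_0$, and (23) follows. Lemma 3 with $(R_1,R_2)=r$ gives $u_1\le Q_0$, that is, $r\in\mathcal R$. Theorem 2 gives the reverse inclusion.

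In the symmetric case $\beta_1=4\gamma_1$, and (6) becomes
$$\Big(\frac{2\alpha}{1-\alpha}\Big)^2\Big(\sqrt{1-4\alpha}+\frac1{\sqrt{1-4\alpha}}\Big)\le1.$$
The left side increases with $\alpha$ and equals $3/(2\sqrt5)<1$ at $\alpha=1/5$. ∎

**Example 3.** Let both users have an SNR of $1$ to the destination and $4$ to each other. The sum capacity is $1.076$ bits per channel use. It would be $0.792$ bits without cooperation, and $1.161$ bits if the users shared their messages at no cost.

## VI. Concluding Remarks

We determined the capacity region of a family of AWGN networks with a cycle, two flows and any number of relays. For this family, the worst case identified in [1] has an explicit value, and it remains the worst case when the noises at different nodes may be dependent. An independent observation at a weaker receiver contains extra information, but under our conditions any code that tries to use it loses more than it gains.

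The results do not cover all parameters. The constant in (3) is not claimed to be optimal, and Lemma 3 certifies optimality at further boundary points. For the cooperative multiple access channel, the case in which a user hears its partner no better than the destination does remains open. For $L\ge1$, the proof uses the product form of the gains and the absence of links from relays to earlier nodes. Without the product form, later nodes observe combinations of signals that a relay never sees, and Theorem 3 no longer compares them.

## Appendix

*Proof of Lemma 4.* Condition (3) gives
$$\nu_i\le\frac{A_i}{\beta_0}\le\frac{A_iN_1}{4\rho_0B_0^2},\qquad \frac{N_k}{N_{k+1}}\le\frac{B_{k-1}^2}{4\rho_kB_k^2}\quad(1\le k\le L).\tag{24}$$
So $\nu_i\le N_1/4$ and $N_k\le N_{k+1}/4$, which proves (9). Since $K$ is increasing, every $K_i'$ and $K_j$ is at most $K(1/4)=16/9$.

*Regularity.* Let $g(r_1+r_2)\le\beta_{L+1}$, and put $\zeta=4^{-(L+1)}$. By (3),
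$$p_i\le\zeta A_i,\qquad u_k\le4^{-(L+1-k)}B_{k-1}^2.$$
In particular, $(1-\zeta)B_0^2\le Q_0\le B_0^2$.

Suppose that $Q_{k-1}-u_k\ge eB_{k-1}^2$ for some number $0<e\le1$, and that $Q_{k-1}\le B_{k-1}^2$. Then (2) gives
$$eB_k^2\le\big(\sqrt{Q_{k-1}-u_k}+\sqrt{P_k}\big)^2\le Q_k\le B_k^2.$$
By induction, for $1\le k\le L$,
$$1\ge\frac{Q_{k-1}-u_k}{B_{k-1}^2}\ge1-\zeta-\sum_{j=1}^k4^{-(L+1-j)}\ge\frac23.$$
Thus $r$ is regular. Let $\theta_k=\tau_k/(1+\tau_k)$ for $1\le k\le L$, and $\theta_{L+1}=1$. For $1\le k\le L$, the last display gives
$$\tau_k\le\sqrt{\frac32}\,\frac{\sqrt{P_k}}{B_{k-1}},\qquad \theta_k\ge\frac{\sqrt{P_k}}{B_k}.\tag{25}$$
Note also that $\lambda_k=N_k\theta_k\Pi_{k-1}$ for $1\le k\le L+1$.

*Consecutive weights.* For $1\le k<L$, (25) gives
$$\frac{\sqrt{P_k}}{\theta_{k+1}}\le\sqrt{P_k}+B_k\sqrt{P_k/P_{k+1}}\le\rho_k\big(B_k+\sqrt{P_k}\big).$$
The final bound holds trivially for $k=L$ as well. Using (24), (25) and $B_{k-1}=B_k-\sqrt{P_k}$,
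$$\frac{\lambda_k}{\lambda_{k+1}}=\frac{N_k\tau_k}{N_{k+1}\theta_{k+1}}\le\frac14\sqrt{\frac32}\;\frac{B_{k-1}\big(B_k+\sqrt{P_k}\big)}{B_k^2}\le\frac14\sqrt{\frac32}<\frac9{25}.\tag{26}$$

*The first weight.* Both $\tau_0A_1$ and $A_2/\tau_0$ are at most $\sqrt{A_1A_2/(1-\zeta)}$. By (24),
$$\frac{\mu_1+\mu_2}{\lambda_1}\le\frac{\tau_0\nu_1+\nu_2/\tau_0}{N_1\theta_1}\le\frac1{4\rho_0\sqrt{1-\zeta}}\cdot\frac{2\sqrt{A_1A_2}}{B_0^2\,\theta_1}.$$
If $L=0$, then $\theta_1=1$, the last fraction is at most $1/2$, and the whole expression is less than $1/6$.

If $L\ge1$, let $y=\max_i\sqrt{A_i}/B_0$. By (25), the last fraction is at most
$$2y(1-y)+2y\sqrt{P_0/P_1}\le2y(2-y)\rho_0\le2\rho_0.$$
Since $\zeta\le1/16$, the whole expression is at most $2/\sqrt{15}<9/16$.

*Conclusion.* Let $\xi_k=\big(\mu_1+\mu_2+\sum_{j<k}\lambda_j\big)/\lambda_k$. We have shown that $\xi_1\le9/16$. Since $\xi_{k+1}=(1+\xi_k)\lambda_k/\lambda_{k+1}$, inequality (26) gives $\xi_k\le9/16$ for all $k$ by induction. All the constants $K_i'$ and $K_j$ are at most $16/9$, so (19) holds. ∎
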